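\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\declaretheorem{theorem}
\declaretheorem{proposition}
\declaretheorem{lemma}
\declaretheorem{claim}

\title{\textbf{Perfect graphs with nearly quadratic extension complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct perfect graphs on $n$ nodes whose stable set polytopes have extension complexity $\Omega(n^2/\log^2 n)$.
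The best previous lower bound for perfect graphs, and more generally for 2-level polytopes of dimension $n$, was $\Omega(n\log n)$.
Our bound also holds for semidefinite formulations with blocks of bounded order.
The method determines the extension complexity for almost all perfect graphs: it is $n^{\gamma+o(1)}$, where $\gamma=\log_2(2e\ln 2)=1.9139\ldots$
We also prove the bound $\Omega(n^{5/4}/\log^2 n)$ for a family of bipartite graphs.
\end{abstract}

\section{Introduction}

The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that has $P$ as an affine image.
The \emph{stable set polytope} $\STAB(G)$ of a graph $G$ is the convex hull of the characteristic vectors of its stable sets.
How large can $\xc(\STAB(G))$ be if $G$ is a perfect graph on $n$ nodes?
Yannakakis~\cite{Yannakakis} proved the upper bound $n^{O(\log n)}$ and asked for a polynomial one.
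So far, the known lower bounds did not even exclude formulations of almost linear size for all perfect graphs.
We show that nearly quadratic size can be necessary.

\begin{theorem}
\label{thmMain}
There is a constant $c>0$ such that for all large $n$ some perfect graph $G$ on $n$ nodes satisfies
\[
\xc(\STAB(G))\ge c\,\frac{n^2}{\log^2 n}.
\]
More generally, if $\STAB(G)$ is an affine image of an affine section of a product of $r$ cones of positive semidefinite $b\times b$ matrices, then $r\ge cn^2/(b^5\log^2 n)$.
\end{theorem}

Stable set polytopes of perfect graphs are \emph{2-level}, that is, every facet-defining linear function takes only two values on the vertices.
The extension complexity of 2-level polytopes is a main motivation for their study, as discussed by Kupavskii and Weltge~\cite{KW}.
Every $n$-dimensional 2-level polytope has a semidefinite formulation with a single block of order $n+1$, which is the minimum possible~\cite{GRT}.
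By Theorem~\ref{thmMain}, this block cannot in general be replaced by $n^{2-\varepsilon}$ linear inequalities, or by that many blocks of bounded order.

The best earlier lower bound that we know of, both for perfect graphs and for 2-level polytopes, is $\Omega(n\log n)$.
It was proved by Aprile, Faenza, Fiorini, Huynh, and Macchia~\cite{AFFHM} by a rectangle covering argument.
Upper bounds in terms of graph decompositions were given by Hu and Laurent~\cite{HL}.
The superpolynomial bound of G\"o\"os~\cite{Goos} for the clique versus stable set matrix concerns general graphs, for which this matrix need not describe the stable set polytope.
For recent progress on the analogous problem for spanning tree polytopes, see~\cite{PP}.

Our graphs have a simple structure.
An \emph{arrangement} of a graph is a partition of its nodes into a stable set $A$ and $m\ge1$ nonempty stable sets $B_1,\dots,B_m$, called \emph{parts}, such that any two nodes from different parts are adjacent.
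The edges between $A$ and the parts are arbitrary.
A \emph{generalized split graph} is a graph that has an arrangement or whose complement has one.
Such graphs are perfect, since the complement of a graph with an arrangement is obtained by gluing complements of bipartite graphs along the clique $A$, see~\cite[Sec.~2]{MY}.

For $a\in A$, let $N_j(a)$ be the set of neighbors of $a$ in $B_j$.
Let $\tau_j$ be the number of distinct nonempty sets among the $N_j(a)$, $a\in A$, and let $\tau:=\tau_1+\dots+\tau_m$.
If the parts are small, then this count essentially equals the extension complexity.

\begin{restatable}{theorem}{splitresult}
\label{thmSplit}
Let $G$ be a graph on $n\ge2$ nodes such that $G$ or its complement has an arrangement whose largest part has size $k$. Then
\[
\Omega\Big(\frac{n+\tau}{k\log n}\Big)\le\xc(\STAB(G))\le k\tau+3n+1 .
\]
Moreover, $\xc(\STAB(G))=O(n^2/\log n)$, regardless of $k$.
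\end{restatable}

In particular, Theorem~\ref{thmMain} is optimal for generalized split graphs up to one logarithmic factor.
Pr\"omel and Steger~\cite{PS} proved that almost all perfect graphs belong to this class.
Together with the analysis of McDiarmid and Yolov~\cite{MY}, Theorem~\ref{thmSplit} therefore gives the exact exponent in Yannakakis' problem for a typical perfect graph.

\begin{restatable}{theorem}{randomresult}
\label{thmRandom}
Let $G$ be a uniformly random perfect graph on the node set $\{1,\dots,n\}$. With probability tending to one, we have
\[
\xc(\STAB(G))=n^{\gamma+o(1)},\qquad\text{where }\gamma=\log_2(2e\ln2)=1.9139\ldots
\]
\end{restatable}

The bound of~\cite{AFFHM} is proved for the incidence graphs of projective planes, which are bipartite.
It is shown there that the entries of the slack matrix used in that proof cannot give a covering bound beyond $O(n\log n)$.
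For the same graphs we gain a power of $n$.

\begin{restatable}{theorem}{bipartiteresult}
\label{thmBipartite}
If $G$ is the point-line incidence graph of a finite projective plane and has $n$ nodes, then $\xc(\STAB(G))=\Omega(n^{5/4}/\log^2n)$.
\end{restatable}

These results do not decide whether all perfect graphs have formulations of polynomial size.

Our proofs use both the zero pattern and the rank.
The zeros of the slack matrix show that each term of a factorization can contribute substantially to only a few submatrices from a certain family, and each of these submatrices has large rank.
Removing wide terms by a random restriction is a familiar idea in proof complexity, see for instance~\cite{BP}.
The zero pattern alone does not suffice: the graphs in Theorem~\ref{thmMain} have rectangle coverings of size $O(n\log n)$.

\paragraph{Outline}
Section~\ref{secMain} derives Theorem~\ref{thmMain} from three claims, which are proved in Section~\ref{secClaims}.
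Theorems~\ref{thmSplit} and~\ref{thmRandom} follow in Section~\ref{secRandom}, and Section~\ref{secBipartite} treats bipartite graphs.

\section{Main proof}
\label{secMain}

We write $[\,\cdot\,]$ for the indicator of a statement.
For a graph $G$ on $n\ge2$ nodes, let $M_G$ be the matrix with a row for each clique $K$, a column for each stable set $S$, and entries
\[
M_G(K,S):=1-|K\cap S|\in\{0,1\}.
\]
A \emph{term of order $b$} is a matrix of the form $F(K,S)=\tr(U(K)V(S))$, where all $U(K)$ and $V(S)$ are real positive semidefinite $b\times b$ matrices.
It is nonnegative and has rank at most $b^2$.
The terms of order one are the nonnegative matrices of rank at most one.
The least number of them that sum to $M_G$ is the nonnegative rank $\rank_+M_G$.

We need the following standard facts.
If $G$ is perfect, then $\STAB(G)$ is described by $x\ge0$ and the inequalities $\sum_{v\in K}x_v\le1$ for all cliques $K$~\cite{Chvatal}.
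Since the extension complexity of a polytope is the nonnegative rank of its slack matrix~\cite{Yannakakis}, we have
\begin{equation}
\label{eqYannakakis}
\rank_+M_G\le\xc(\STAB(G))\le\rank_+M_G+n .
\end{equation}
Likewise, if $\STAB(G)$ is an affine image of an affine section of a product of $r$ cones of positive semidefinite $b\times b$ matrices, then $M_G$ is a sum of $r$ terms of order $b$~\cite{GPT}.
Formulations of this kind are studied in~\cite{FP}.

Theorems~\ref{thmMain}--\ref{thmRandom} all rest on the following inequality.

\begin{proposition}
\label{propParts}
Let $G$ be a graph on $n$ nodes with an arrangement $A,B_1,\dots,B_m$, and let $0<p\le1$.
For each $j$, let $\TT_j$ be a family of subsets of $B_j$ such that all $a\in A$ and $T\in\TT_j$ satisfy
\begin{equation}
\label{eqGap}
T\cap N_j(a)=\emptyset\qquad\text{or}\qquad|T\cap N_j(a)|\ge p\,|N_j(a)| .
\end{equation}
Let $\Phi_j$ be the $A\times\TT_j$ matrix with entries $\Phi_j(a,T):=[\,T\cap N_j(a)\ne\emptyset\,]$.
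If $M_G$ is a sum of $r$ terms of order $b$, then
\[
\sum_{j=1}^m\rank\Phi_j\le n+b^5Lr,\qquad\text{where }L:=\Big\lceil\frac{\ln(2brn)}{p}\Big\rceil .
\]
\end{proposition}

\begin{proof}
We pass to a random submatrix of $M_G$.
Its columns are fixed: to each $T\in\TT_j$ we assign the stable set
\[
S_T:=T\cup\{a\in A: T\cap N_j(a)=\emptyset\}.
\]
To define its rows, choose a node $v_{a,j}\in N_j(a)$ uniformly at random, independently for all pairs $(a,j)$ with $N_j(a)\ne\emptyset$.
Let $K_a$ consist of $a$ and all nodes $v_{a,j}$ chosen for $a$.
This is a clique.
If $N_j(a)=\emptyset$, then we interpret $[v_{a,j}\in T]$ as zero.

\begin{restatable}{claim}{claimentries}
\label{claEntries}
For $a\in A$ and $T\in\TT_j$ we have $M_G(K_a,S_T)=\Phi_j(a,T)-[v_{a,j}\in T]$. This entry is zero with probability at least $p$.
\end{restatable}

\noindent
Thus, the zeros that appear in a row are independent for different parts.
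Every term has to vanish at all of them, and this confines it to a few parts.

\begin{restatable}{claim}{claimfewparts}
\label{claFewParts}
For each of the $r$ terms $F$ there is a set $J_F\subseteq\{1,\dots,m\}$ of size at most $b^3L$, not depending on the random choices, with the following property.
For every $a\in A$, with probability at least $1-be^{-pL}$ we have
\[
F(K_a,S_T)=0\quad\text{for all } j\notin J_F \text{ and } T\in\TT_j .
\]
\end{restatable}

\noindent
There are at most $rn$ pairs $(F,a)$, and $rn\cdot be^{-pL}\le1/2$.
Hence we can fix the cliques $K_a$ such that the conclusion of Claim~\ref{claFewParts} holds for all these pairs.
Let $M_j$ be the $A\times\TT_j$ matrix with entries $M_G(K_a,S_T)$.
Only the terms $F$ with $j\in J_F$ contribute to $M_j$, and each has rank at most $b^2$.
It follows that
\begin{equation}
\label{eqRankSum}
\sum_{j=1}^m\rank M_j\le b^2\sum_F|J_F|\le b^5Lr .
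\end{equation}
On the other hand, the random choices have little effect on the rank.

\begin{restatable}{claim}{claimrank}
\label{claRank}
For every $j$ we have $\rank M_j\ge\rank\Phi_j-|B_j|$.
\end{restatable}

\noindent
Since $\sum_j|B_j|\le n$, the proposition follows from~\eqref{eqRankSum} and Claim~\ref{claRank}.
\end{proof}

To apply the proposition, we need many small parts whose matrices $\Phi_j$ have large rank.
We obtain them from an error-correcting code.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\ell:=\lceil8\ln n\rceil$.
By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ contains at most a fraction $e^{-\ell/8}\le1/n$ of $\{0,1\}^\ell$.
So we can greedily choose a set $C\subseteq\{0,1\}^\ell$ of $\lfloor n/2\rfloor$ words with pairwise distances at least $\ell/4$.

Let $m:=\lfloor n/(4\ell)\rfloor$ and $B_j:=\{j\}\times\{1,\dots,\ell\}\times\{0,1\}$ for $j=1,\dots,m$.
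Join any two nodes from different parts, and join every $a\in C$ to the nodes $(j,i,a_i)$ for all $j$ and $i$.
This graph has at most $n$ nodes.
Add isolated nodes to obtain a graph $G$ with exactly $n$ nodes, and let $A$ consist of $C$ and the added nodes.
Then $A,B_1,\dots,B_m$ is an arrangement of $G$, and so $G$ is perfect.

Let $\TT_j$ consist of the sets $B_j\setminus N_j(a')$ with $a'\in C$.
For $a\in C$, the set $N_j(a)$ has $\ell$ elements, and the size of its intersection with $B_j\setminus N_j(a')$ is the distance between $a$ and $a'$.
Hence~\eqref{eqGap} holds with $p=1/4$.
The rows of $\Phi_j$ indexed by $C$ form the matrix $([a\ne a'])_{a,a'\in C}$, which is nonsingular.

Suppose that $M_G$ is a sum of $r$ terms of order $b$.
We may assume that $r\le n^2$ and $b\le n$, as otherwise there is nothing to prove.
Then $L=O(\log n)$, and Proposition~\ref{propParts} gives
\[
r\ge\frac{m\lfloor n/2\rfloor-n}{b^5L}=\Omega\Big(\frac{n^2}{b^5\log^2n}\Big).
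\]
The case $b=1$ together with~\eqref{eqYannakakis} yields the bound on $\xc(\STAB(G))$.
\end{proof}

Let us also justify the remark on rectangle coverings from the introduction.
Write $N(v)$ for the neighborhood of a node $v$, and let $K$ and $S$ be a clique and a stable set of the above graph that are disjoint.
If some $s\in S\cap B_j$ is adjacent to all of $K\cap A$, let $W:=N(s)\cup(K\cap B_j)$.
Otherwise, let $W:=N(a)\cup\{a\}$ if $K\cap A=\{a\}$, and $W:=B_1\cup\dots\cup B_m$ if $K\cap A=\emptyset$.
In each case we have $K\subseteq W$ and $S\cap W=\emptyset$.
Since $|K\cap B_j|\le1$, only $O(n\ell)$ sets $W$ occur.
So the ones of $M_G$ are covered by $O(n\log n)$ rectangles.

\section{Proofs of claims}
\label{secClaims}

We keep the notation from the proof of Proposition~\ref{propParts}.

\claimentries*
\begin{proof}
The sets $K_a$ and $S_T$ can only meet in $a$ or in $v_{a,j}$.
We have $a\in S_T$ if and only if $\Phi_j(a,T)=0$, and $v_{a,j}\in S_T$ if and only if $v_{a,j}\in T$.
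This gives the formula.
If $\Phi_j(a,T)=0$, then the entry is always zero.
Otherwise it is zero if $v_{a,j}\in T$, which has probability at least $p$ by~\eqref{eqGap}.
\end{proof}

For linear formulations, the reason for Claim~\ref{claFewParts} is simple.
Let $F=uv^\top$, and call a part $B_j$ active if $v(S_T)>0$ for some $T\in\TT_j$.
If at most $L$ parts are active, we put their indices into $J_F$.
Otherwise, each active part independently forces $u(K_a)=0$ with probability at least $p$, and we can take $J_F=\emptyset$.
The next lemma extends this case distinction to terms of any order.

\begin{lemma}
\label{lemSubspaces}
Let $R_1,\dots,R_m$ be subspaces of $\R^b$ and let $g\ge1$ be an integer.
There are pairwise disjoint, possibly empty sets $J,I_1,\dots,I_g\subseteq\{1,\dots,m\}$ with $|J|\le b^2g$ such that
\[
\sum_{j\in I_h}R_j=\sum_{j\notin J}R_j\qquad\text{for } h=1,\dots,g .
\]
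\end{lemma}
\begin{proof}
Let $d$ be the dimension of $R:=R_1+\dots+R_m$.
We use induction on $d$ to find such sets with $|J|\le dbg$.
For $d=0$, all sets can be taken empty.

Let $d\ge1$.
As long as possible, select pairwise disjoint sets of at most $b$ indices whose subspaces sum to $R$.
If we find $g$ such sets, we are done with $J=\emptyset$.
Otherwise, we have used fewer than $bg$ indices.
The remaining subspaces then sum to a proper subspace of $R$, because any family with sum $R$ has a subfamily of size at most $b$ with sum $R$.
Apply the induction hypothesis to the remaining subspaces and add the used indices to the resulting set $J$.
\end{proof}

\claimfewparts*
\begin{proof}
Write $F(K,S)=\tr(U(K)V(S))$ and let $R_j:=\sum_{T\in\TT_j}\im V(S_T)$.
Apply Lemma~\ref{lemSubspaces} with $g:=bL$, and set $J_F:=J$ and $R:=\sum_{j\notin J}R_j$.
Then $|J_F|\le b^3L$.

Fix $a\in A$.
For $h=0,\dots,g$, let $Z_h$ be the sum of the spaces $\im V(S_T)$ over all $j\in I_1\cup\dots\cup I_h$ and all $T\in\TT_j$ with $M_G(K_a,S_T)=0$.
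We have $\{0\}=Z_0\subseteq\dots\subseteq Z_g\subseteq R$.
By Claim~\ref{claEntries}, the space $Z_h$ depends only on the nodes $v_{a,j}$ with $j\in I_1\cup\dots\cup I_h$.

Condition on the choices for $I_1\cup\dots\cup I_{h-1}$ and suppose that $Z_{h-1}\ne R$.
Since $\sum_{j\in I_h}R_j=R$, there are $j\in I_h$ and $T\in\TT_j$ with $\im V(S_T)\not\subseteq Z_{h-1}$.
The entry $M_G(K_a,S_T)$ is independent of the earlier choices and is zero with probability at least $p$.
So $Z_h\ne Z_{h-1}$ holds with conditional probability at least $p$.

Divide the $g$ steps into $b$ rounds of $L$ consecutive steps.
The probability that a given round starts with a space other than $R$ and does not enlarge it is at most $(1-p)^L\le e^{-pL}$.
If this happens in no round, then $Z_g=R$, since $\dim R\le b$.
Hence $Z_g=R$ holds with probability at least $1-be^{-pL}$.

Finally, all terms are nonnegative, and so $M_G(K_a,S_T)=0$ implies $\tr(U(K_a)V(S_T))=0$.
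For positive semidefinite matrices this means $U(K_a)V(S_T)=0$.
Therefore $Z_g\subseteq\ker U(K_a)$.
If $Z_g=R$, then for all $j\notin J_F$ and $T\in\TT_j$ we obtain $\im V(S_T)\subseteq\ker U(K_a)$, and thus $F(K_a,S_T)=0$.
\end{proof}

\claimrank*
\begin{proof}
By Claim~\ref{claEntries}, the row of $\Phi_j-M_j$ indexed by $a$ is either zero or determined by the node $v_{a,j}\in B_j$.
So this matrix has at most $|B_j|$ distinct nonzero rows, and its rank is at most $|B_j|$.
\end{proof}

\section{Application to random perfect graphs}
\label{secRandom}

We first treat an arbitrary generalized split graph.

\splitresult*
\begin{proof}
Complementing $G$ transposes $M_G$.
It thus preserves $\rank_+M_G$, and by~\eqref{eqYannakakis} it changes the extension complexity by at most $n$.
Moreover, $\xc(\STAB(G))\ge n$, as the polytope has dimension $n$.
So it suffices to prove the following if $G$ itself has the arrangement: its extension complexity is at most $k\tau+2n+1$, it is $O(n^2/\log n)$, and $\tau\le n+O(k\log n)\cdot\rank_+M_G$.

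A clique of $G$ has at most one node in $A$ and at most one node in each part.
Let $A':=A\cup\{*\}$, where $N_j(*):=B_j$ and $x_*:=0$.
Then $\STAB(G)$ consists of all $x\ge0$ with
\begin{equation}
\label{eqDescription}
x_a+\sum_{j=1}^m\ \max_{v\in N_j(a)}x_v\le1\qquad\text{for all }a\in A',
\end{equation}
where the maximum over the empty set is zero.
For each distinct nonempty set $X$ among the $N_j(a)$, $a\in A'$, replace the maximum over $X$ by a new variable $z_X$, and impose $z_X\ge x_v$ for all $v\in X$.
This uses at most $k\tau+(n-|A|)$ inequalities.
Together with $x\ge0$ and~\eqref{eqDescription}, we get at most $k\tau+2n+1$ inequalities.

For the second upper bound, let $h:=\lceil\frac12\log_2n\rceil$ and split each $B_j$ into $\lceil|B_j|/h\rceil$ groups of size at most $h$.
For every nonempty subset $X$ of a group, introduce a variable $z_X$ with $z_X\ge x_v$ for $v\in X$, and let $z_\emptyset:=0$.
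This uses at most $n2^h=O(n^{3/2})$ inequalities.
If $|B_j|\le h$, replace the $j$-th maximum in~\eqref{eqDescription} by $z_{N_j(a)}$.
Otherwise, replace it by a new variable $w_{a,j}$, and impose $w_{a,j}\ge z_{N_j(a)\cap D}$ for each group $D\subseteq B_j$.
The parts of the second kind contain at most $2n/h$ groups in total, so that we use $O(n^2/\log n)$ inequalities.

For the lower bound, let $\TT_j$ consist of all subsets of $B_j$.
Then~\eqref{eqGap} holds with $p=1/k$.
In terms of the Boolean variables $y_v:=[v\notin T]$, $v\in B_j$, the row of $\Phi_j$ indexed by $a$ is the function
\[
1-\prod_{v\in N_j(a)}y_v .
\]
Distinct multilinear monomials, including the constant one, are linearly independent on $\{0,1\}^{B_j}$.
Hence $\rank\Phi_j=\tau_j$.
With $r:=\rank_+M_G$, Proposition~\ref{propParts} gives
\[
\tau\le n+\lceil k\ln(2rn)\rceil\,r .
\]
We have already shown that $r=O(n^2)$, and so the factor in front of $r$ is $O(k\log n)$.
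\end{proof}

We use two known results on random structures.
An event holds \emph{with high probability} if its probability tends to one.

\begin{itemize}
\item[(a)] (McDiarmid and Yolov~\cite[Sec.~2]{MY}.)
Up to total variation distance $o(1)$, a uniformly random perfect graph on $n$ nodes can be generated as follows.
The size of $A$ is drawn from a distribution for which $|A|=(\frac12+o(1))n$ with high probability.
The parts form a uniformly random partition of the other $N:=n-|A|$ nodes.
Each possible edge between $A$ and the parts is present independently with probability $1/2$.
Finally, the graph is complemented with probability $1/2$ and randomly relabeled.

\item[(b)] (Pittel~\cite{Pittel}; see~\cite[Sec.~2.2]{MY} for both statements.)
Let $Y_s$ be the number of parts of size $s$ in a uniformly random partition of an $N$-element set.
Define $\rho$ by $\rho e^\rho=N$, and let $\lambda_s:=\rho^s/s!$.
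Then, uniformly for $1\le s\le N$ and $\xi\ge0$,
\[
\Pr\big(|Y_s-\lambda_s|\ge\xi\big)=O\big(\exp(-\min\{\xi^2/(4\lambda_s),\,\xi/2\})\big).
\]
Moreover, with high probability the largest part has size $O(\log N)$.
\end{itemize}

\randomresult*
\begin{proof}
We work in the model of~(a) and condition on a value of $|A|$ between $n/3$ and $2n/3$.
By~(b), we have $k=O(\log n)$ with high probability.
In view of Theorem~\ref{thmSplit}, it remains to show that $\tau=n^{\gamma+o(1)}$ with high probability.
The main contribution will come from the parts of size $s_0:=\lceil\log_2n\rceil$.

We have $\rho=(1+o(1))\ln n$, so that $\rho/s_0\to\ln2$.
By Stirling's formula,
\begin{equation}
\label{eqLambda}
\lambda_{s_0}=(e\ln2+o(1))^{s_0}=n^{\gamma-1+o(1)} .
\end{equation}
Apply~(b) to each $s$ with $\xi=\lambda_s+\ln^2n$, and to $s_0$ with $\xi=\lambda_{s_0}/2$.
A union bound shows that with high probability
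\begin{equation}
\label{eqCounts}
Y_s\le2\lambda_s+\ln^2n\ \text{ for all } s\qquad\text{and}\qquad Y_{s_0}\ge\lambda_{s_0}/2 .
\end{equation}

Let us first bound $\tau$ from above.
A part $B_j$ of size $s$ satisfies $\tau_j\le\min\{n,2^s\}$.
Note that $\lambda_s/\lambda_{s-1}=\rho/s$ and $\frac12<\ln2<1$.
So for large $n$, the sequence $2^s\lambda_s$ increases for $s\le s_0$, and the sequence $\lambda_s$ decreases for $s\ge s_0$.
Hence $\min\{n,2^s\}\lambda_s\le2^{s_0}\lambda_{s_0}\le2n\lambda_{s_0}$ for all $s$.
With~\eqref{eqLambda} and~\eqref{eqCounts} we get
\[
\tau\le\sum_{s=1}^k\min\{n,2^s\}\,Y_s\le k\,(4n\lambda_{s_0}+n\ln^2n)=n^{\gamma+o(1)} .
\]

For the lower bound, fix the partition and a part $B_j$ of size $s_0$.
The sets $N_j(a)$, $a\in A$, are independent and uniformly distributed among $2^{s_0}\ge n$ possibilities.
Reveal them one at a time.
Call a step \emph{bad} if at most $n/10$ distinct sets have appeared before it and it repeats one of them.
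Given the past, each step is bad with probability at most $1/10$.
If at most $n/10$ distinct sets appear in total, then at least $|A|-n/10\ge0.7|A|$ steps are bad.
This has probability at most $2^{|A|}10^{-0.7|A|}\le2^{-|A|}$.
So with high probability every part of size $s_0$ has $\tau_j\ge n/10-1$, and then
\[
\tau\ge(n/10-1)\,\lambda_{s_0}/2=n^{\gamma+o(1)} .\qedhere
\]
\end{proof}

\section{A bound for bipartite graphs}
\label{secBipartite}

A clique in a bipartite graph has at most two nodes, so it cannot encode many independent choices.
We take the stable set at random instead.
The wide terms then no longer vanish, but their contribution is small.
This suffices because perturbed identity matrices have large rank.
We use this principle in the standard form (see, e.g.,~\cite{Alon})
\begin{equation}
\label{eqTrace}
(\tr Q)^2\le\rank Q\cdot\sum_{x,y}Q(x,y)^2 ,
\end{equation}
which holds for every real square matrix $Q$ by the Cauchy--Schwarz inequality for its singular values.

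\bipartiteresult*
\begin{proof}
Let the plane have order $q$.
It has $N:=q^2+q+1$ points and $N$ lines, and $G$ has $n=2N$ nodes and $N(q+1)$ edges.
As in~\cite{AFFHM}, to a set $X$ of points we assign the stable set $S_X$ consisting of $X$ and all lines disjoint from $X$.
There, the set $X$ lies on a single line.
Here, we let it contain each point of the plane independently with probability $p:=1/(2(q+1))$.
Set $t:=\lceil\log_2(N(q+1))\rceil$.

Write $M_G$ as a sum of $r:=\rank_+M_G$ terms of order one.
The singletons give a nonsingular $n\times n$ submatrix of $M_G$, so that $r\ge N$.
For a term $F=uv^\top$, let $E_F$ be the set of edges $f$ of $G$ with $u(f)>0$.
Let $\PP_F$ and $\LL_F$ be the sets of points and lines that occur in these edges.
Call $F$ \emph{wide} if $|\LL_F|\ge t$, and \emph{narrow} otherwise.
We first show that every wide term satisfies
\begin{equation}
\label{eqMass}
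\mu(F):=\sum_{f\in E_F}\E\,F(f,S_X)\le t^3 .
\end{equation}

If $v(S_X)>0$, then $S_X$ avoids all edges in $E_F$.
This means that $X$ avoids $\PP_F$ and meets every line in $\LL_F$.
Let $\pi$ be the probability that $X$ has these two properties.
The entries of $F$ are at most one, and so $\mu(F)\le\pi|E_F|$.

Suppose first that no set of at most $t$ points outside $\PP_F$ meets all lines in $\LL_F$.
Fix an ordering of $\LL_F$.
If $X$ has the two properties, then we can successively choose distinct points $x_1,\dots,x_t\in X$ such that $x_i$ lies on the first line in $\LL_F$ that misses $x_1,\dots,x_{i-1}$.
There are at most $(q+1)^t$ sequences of points of this form, and each is contained in $X$ with probability $p^t$.
Hence $\pi\le2^{-t}$ and $\mu(F)\le2^{-t}N(q+1)\le1$.

Suppose now that some set $Y$ of at most $t$ points outside $\PP_F$ meets all lines in $\LL_F$.
Every line of $\LL_F$ through a point $x\in\PP_F$ joins $x$ to a point of $Y$.
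So there are at most $t$ such lines, and $|E_F|\le t|\PP_F|$.
Fix $t$ lines in $\LL_F$.
If $X$ meets all of them, then it contains one of their at most $\binom t2$ intersection points, or it contains $t$ distinct points, one on each line.
This has probability at most $\binom t2p+2^{-t}\le t^2p$.
Since $X\cap\PP_F$ and $X\setminus\PP_F$ are independent, we obtain $\pi\le(1-p)^{|\PP_F|}\,t^2p$.
Therefore
\[
\mu(F)\le t^3\cdot p|\PP_F|\,e^{-p|\PP_F|}\le t^3,
\]
which proves~\eqref{eqMass}.

Next, for a line $\ell$ and a term $F$, define a matrix indexed by the points $x,y\in\ell$ by
\[
F^\ell(x,y):=\E\big(F(\{x,\ell\},S_X)\ \big|\ X\cap\ell=\{y\}\big).
\]
It is nonnegative, has rank at most one, and is zero unless $\ell\in\LL_F$.
Moreover, we have $\sum_FF^\ell(x,y)=[x\ne y]$.
Let $W^\ell$ be the sum of the matrices $F^\ell$ over all wide terms, and let $w_\ell$ be the sum of its entries.
Let $r_\ell$ be the number of narrow terms with $\ell\in\LL_F$.

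The matrix $W^\ell$ has zero diagonal and entries in $[0,1]$.
The matrix $I+W^\ell$ equals the all-ones matrix minus the sum of the $F^\ell$ over all narrow terms, and so its rank is at most $r_\ell+1$.
Applying~\eqref{eqTrace} to it gives
\begin{equation}
\label{eqLine}
(q+1)^2\le(r_\ell+1)(q+1+w_\ell).
\end{equation}
Clearly, $\sum_\ell r_\ell\le tr$.
For a fixed line $\ell$, the events $X\cap\ell=\{y\}$ are disjoint, and each has probability $p(1-p)^q\ge p/2$.
Thus,~\eqref{eqMass} yields
\[
\sum_\ell w_\ell\le\frac2p\sum_{F\text{ wide}}\mu(F)\le4(q+1)t^3r .
\]
We take square roots in~\eqref{eqLine}, sum over all $N$ lines, and apply the Cauchy--Schwarz inequality.
Using $N\le r$, we arrive at
\[
N^2(q+1)^2\le(tr+N)\,(q+1)\,(N+4t^3r)\le10\,(q+1)\,t^4r^2 .
\]
Hence $r\ge N\sqrt{q+1}/(\sqrt{10}\,t^2)=\Omega(n^{5/4}/\log^2n)$, and the theorem follows from~\eqref{eqYannakakis}.
\end{proof}

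\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon.
Perturbed identity matrices have high rank: proof and applications.
\emph{Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem{AFFHM}
M.~Aprile, Y.~Faenza, S.~Fiorini, T.~Huynh, and M.~Macchia.
Extension complexity of stable set polytopes of bipartite graphs.
In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2017. arXiv:1702.08741.

\bibitem{BP}
P.~Beame and T.~Pitassi.
Simplified and improved resolution lower bounds.
In \emph{Proc. 37th FOCS}, 1996.

\bibitem{Chvatal}
V.~Chv\'atal.
On certain polytopes associated with graphs.
\emph{J. Combin. Theory Ser. B}, 18:138--154, 1975.

\bibitem{FP}
H.~Fawzi and P.~A. Parrilo.
Exponential lower bounds on fixed-size psd rank and semidefinite extension complexity.
arXiv:1311.2571, 2013.

\bibitem{Goos}
M.~G\"o\"os.
Lower bounds for clique vs.\ independent set.
In \emph{Proc. 56th FOCS}, 2015.

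\bibitem{GPT}
J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas.
Lifts of convex sets and cone factorizations.
\emph{Math. Oper. Res.}, 38:248--264, 2013.

\bibitem{GRT}
J.~Gouveia, R.~Z. Robinson, and R.~R. Thomas.
Polytopes of minimum positive semidefinite rank.
\emph{Discrete Comput. Geom.}, 50:679--699, 2013.

\bibitem{HL}
H.~Hu and M.~Laurent.
On the linear extension complexity of stable set polytopes for perfect graphs.
\emph{European J. Combin.}, 80:247--260, 2019.

\bibitem{KW}
A.~Kupavskii and S.~Weltge.
Binary scalar products.
arXiv:2008.07153, 2020.

\bibitem{MY}
C.~McDiarmid and N.~Yolov.
Random perfect graphs.
\emph{Random Structures Algorithms}, 54:148--186, 2019. arXiv:1604.00890.

\bibitem{PP}
N.~Pelleriti and S.~Pokutta.
A superquadratic lower bound on the extension complexity of the spanning tree polytope.
arXiv:2612.14834, version of December 9, 2026.

\bibitem{Pittel}
B.~Pittel.
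Random set partitions: asymptotics of subset counts.
\emph{J. Combin. Theory Ser. A}, 79:326--359, 1997.

\bibitem{PS}
H.~J. Pr\"omel and A.~Steger.
Almost all Berge graphs are perfect.
\emph{Combin. Probab. Comput.}, 1:53--79, 1992.

\bibitem{Yannakakis}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{J. Comput. System Sci.}, 43:441--466, 1991.

\end{thebibliography}

\end{document}
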